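\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{\textbf{Global stability up to the Hopf bifurcation for a Gurtin--MacCamy model, and Smith's conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gurtin--MacCamy model with Ricker birth function $\alpha xe^{-x}$, whose positive equilibrium is known to be globally asymptotically stable for $1<\alpha\le e^2$. For every birth rate we extend this range to an explicit bound larger than $e^2$. For birth rates that are constant or exponentially decreasing after a maturation age, we find the exact range: global stability holds up to and including the first Hopf bifurcation point. This proves Smith's conjecture that local and global asymptotic stability are equivalent for Nicholson's blowflies equation. The main tool is an integral inequality for periodic orbits which compares the solution at three times, one delay apart.
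\end{abstract}

\section{Introduction}
Nonlinear age-structured models go back to Gurtin and MacCamy \cite{GM}. A basic question about them is whether a population can keep oscillating while its equilibrium is locally stable. We consider this question for the model
\begin{equation}\label{model}
\left\{\begin{array}{ll}
(\partial_t+\partial_a)u(t,a)=-\mu u(t,a),& t>0,\ a>0,\\[1mm]
u(t,0)=\alpha f\left(\int_0^\infty\beta(a)u(t,a)\dd a\right),& t>0,
\end{array}\right.
\end{equation}
with $u(0,\cdot)=u_0\in L^1_+(0,\infty)$.

\begin{assumption}\label{A1}
Let $\mu>0$, $\alpha>1$, $f(x)=xe^{-x}$ and $\beta\in L^\infty_+(0,\infty)$, and let $K(a)=\beta(a)e^{-\mu a}$ have integral $1$.
\end{assumption}

The positive equilibrium is $\bar u(a)=re^{-\mu a}$, where $r=\ln\alpha$. A population that is too old to reproduce dies out, so global stability is always understood in
$$\widehat M_0=\Big\{u_0\in L^1_+:\int_0^{a^\star}u_0(a)\dd a>0\Big\},$$
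where $a^\star$ is the supremum of the essential support of $\beta$.

Ma and Magal \cite{MM} proved that $\bar u$ is globally asymptotically stable for $\alpha\le e^2$, and that no larger constant works for all $\beta$ at once. For a given $\beta$ this leaves a gap between $e^2$ and the loss of local stability. In Theorem \ref{general} we obtain global stability, for every $\beta$, when
\begin{equation}\label{range1}
1<\alpha\le e^2\,\frac{1+\vartheta}{1-\vartheta},\qquad
\vartheta=\inf_{\nu\ne0}\frac{1-|\widehat K(\nu)|^2}{|1-\widehat K(\nu)|^2}\in(0,1].
\end{equation}
Here $\widehat K(\nu)=\int_0^\infty K(a)e^{-i\nu a}\dd a$, and the bound is $+\infty$ if $\vartheta=1$.

Our main result closes the gap for the following birth rates, which form the case $n=0$ of \cite[Assumption 7.1]{MM}.

\begin{assumption}\label{A2}
Let $\beta(a)=\delta e^{\mu\tau}e^{-\kappa(a-\tau)}1_{[\tau,\infty)}(a)$, where $\tau>0$, $\kappa\ge0$ and $\delta=\mu+\kappa$.
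\end{assumption}

In Theorem \ref{main} we prove that $\bar u$ is then globally asymptotically stable \emph{if and only if}
\begin{equation}\label{range2}
1<\alpha\le\alpha_0:=\exp\Big(1+\sqrt{1+\omega_0^2/\delta^2}\Big),
\quad\text{where}\quad \omega_0\tau+\arctan\frac{\omega_0}{\delta}=\pi .
\end{equation}
The number $\alpha_0$ is the first Hopf bifurcation point. Under Assumption \ref{A2}, the function $x(t)=\int_0^\infty\beta(a)u(t,a)\dd a$ solves, for $t>\tau$, Nicholson's blowflies equation \cite{GBN}
\begin{equation}\label{nich}
x'(t)=-\delta x(t)+\delta\alpha\,x(t-\tau)e^{-x(t-\tau)}.
\end{equation}
Smith \cite[p.~116]{Smith} conjectured that the positive equilibrium of \eqref{nich} is globally asymptotically stable whenever it is locally so. Theorem \ref{main} proves this conjecture.

As far as we know, the best earlier result for \eqref{nich} is due to Liz, Tkachenko and Trofimchuk \cite[Theorem 2.1]{LTT}. They proved global asymptotic stability when
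\begin{equation}\label{ltt}
e^{-\delta\tau}>c\ln\frac{c^2+c}{c^2+1},\qquad c=\ln\alpha-1>0 .
\end{equation}
For $\delta\tau=1$, the bounds on $\alpha$ given by \cite{MM}, \eqref{ltt} and \eqref{range2} are about $7.4$, $20.3$ and $26.1$. Condition \eqref{ltt} is sharp among equations with variable delay, so any improvement must use that the delay is constant.

For \eqref{model}, Herrera and Trofimchuk \cite{HT} treated more general unimodal $f$ and some particular kernels by means of one-dimensional maps, and Griette and Herrera \cite{GH} constructed periodic solutions. The limit $c\to\infty$ of Smith's conjecture is Wright's conjecture \cite{Wright}, proved with computer assistance in \cite{BCKN,BJ}; see \cite{DHKT} for other nonlinearities. We follow \cite{BCKN,BJ} in reducing the problem to periodic orbits, and our a priori bounds use the method of \cite{Wright,LTT}. The range \eqref{range1} comes from the classical circle criterion \cite{Zames}, and we also use Popov's multiplier \cite{Popov}. The new ingredient is Proposition \ref{key}. Every numerical constant below comes from evaluating an elementary function at a stated point. We do not determine the exact threshold for the birth rates of \cite[Assumption 7.1]{MM} with $n\ge1$.

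Section \ref{s2} deals with general birth rates. Section \ref{s3} normalizes \eqref{nich}, and Sections \ref{s4} and \ref{s5} bound the amplitude and the period of its solutions. The integral inequality is proved in Section \ref{s6} and used to exclude periodic orbits in Section \ref{s7}. Section \ref{s8} contains the main theorem.

\section{Complete orbits and general birth rates}\label{s2}
Set $F=\alpha f$. We use the following result of \cite[Section 5]{MM}.

\begin{proposition}\label{attr}
Let Assumption \ref{A1} be satisfied. The semiflow of \eqref{model} has a compact global attractor $\mathcal A_0$ in $\widehat M_0$, in the sense of \cite{MZ}. Its complete orbits have the form $u(t,a)=e^{-\mu a}F(x(t-a))$, where
\begin{equation}\label{renewal}
x=K*F(x)\ \text{ on }\R,\qquad 0<\inf x\le\sup x<\infty .
\end{equation}
\end{proposition}

Such an attractor is stable and attracts every point of $\widehat M_0$. Hence $\bar u$ is globally asymptotically stable if $x\equiv r$ is the only solution of \eqref{renewal}.

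\begin{theorem}\label{general}
Let Assumption \ref{A1} be satisfied. Then $0<\vartheta\le1$, and $\bar u$ is globally asymptotically stable in the range \eqref{range1}.
\end{theorem}
\begin{proof}
The quotient in \eqref{range1} is continuous and positive. It tends to $1$ at infinity, and to the variance of $K$ divided by its squared mean at $0$. So $0<\vartheta\le1$.

Let $x$ solve \eqref{renewal}, and put $y=x-r$, $\zeta=F(x)-r$ and $l=\alpha e^{-2}$. Since $F'>-l$ except at one point, $(y-\zeta)(\zeta+ly)>0$ unless $y=0$. Condition \eqref{range1} gives
$$\operatorname{Re}\frac{1+l\widehat K}{\widehat K-1}
=\frac{1+l}{2}\Big(1-\frac{1-|\widehat K|^2}{|1-\widehat K|^2}\Big)-1\le0 .$$
Let $\zeta_T=\zeta1_{[-T,T]}$ and $y_T=K*\zeta_T$. By Plancherel's theorem, $\int_\R(y_T-\zeta_T)(\zeta_T+ly_T)\le0$. Hence, with $C$ independent of $T$,
\begin{align*}
\int_{-T}^T(y-\zeta)(\zeta+ly)\dd t&\le C\|y_T-y1_{[-T,T]}\|_{L^1}\\
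&\le C\int_0^\infty K(a)\Big(\int_{-T-a}^{-T}|\zeta|+\int_{T-a}^{T}|\zeta|\Big)\dd a .
\end{align*}
The right side is bounded. Since $x$ is uniformly continuous and $\inf x>0$, we get $y(\pm\infty)=0$. The right side then tends to $0$, so $y\equiv0$.
\end{proof}

\section{Reduction to a normalized delay equation}\label{s3}
From now on Assumption \ref{A2} holds, so solutions of \eqref{renewal} solve \eqref{nich} on $\R$. In Sections \ref{s3}--\ref{s7} we assume $e^2<\alpha\le\alpha_0$. Set
$$c=r-1>1,\quad \eps=\frac1c,\quad \eta=1-\eps,\quad \theta=\arccos(-\eps),\quad \omega=\sin\theta=\sqrt{1-\eps^2}.$$
The function $\xi(t)=r-x(t/(c\delta))$ satisfies
\begin{equation}\label{dde}
\xi'(t)=-\eps\xi(t)-\phi(\xi(t-\sigma)),\qquad \phi(\xi)=\eps\big[(r-\xi)e^\xi-r\big],
\end{equation}
with $\sigma=c\delta\tau$. The condition $\alpha\le\alpha_0$ becomes
$$\sigma\le\sigma_0:=\theta/\omega .$$
We call a solution \emph{admissible} if it is bounded on $\R$ and $\sup\xi<r$. Put $E=e^{-\eps\sigma_0}$ and $L=(1-E)/\eps$.

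\begin{lemma}\label{EL}
$E$ is convex in $\eps$, and $L$ is concave in $c$. If $\eps\le\frac12$, then
$$\tfrac\pi2+\eps+\tfrac\pi4\eps^2\le\sigma_0\le\tfrac\pi2+1.7\eps,\qquad L\le\tfrac\pi2-0.23\eps .$$
\end{lemma}
\begin{proof}
The Taylor coefficients of $\sigma_0=(\frac\pi2+\arcsin\eps)/\sqrt{1-\eps^2}$ are positive, and $\sigma_0(\frac12)=2.418\ldots$ This gives the bounds on $\sigma_0$, the lower one for all $\eps$. From $\omega^2\sigma_0'=1+\eps\sigma_0$ we get
$$E''=E\,(\sigma_0^2-\eps\sigma_0-2)/\omega^4\ge E\,(0.467+1.57\eps)/\omega^4>0 .$$
So $E$ is convex in $\eps$, and therefore $cE$ is convex in $c$. Also $E\ge1-\frac\pi2\eps$. Inserting this above gives $E''\ge0.46$ on $[0,\frac12]$, whence $E\ge1-\frac\pi2\eps+0.23\eps^2$.
\end{proof}

We use the following functions of $\xi$ throughout:
$$z=\phi(\xi),\quad h=z-\xi,\quad k=z/\xi,\quad v=k-1,\quad X=\eta\xi,\quad P=1+\eta z=1+Xk,$$
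with $k(0)=1$. They have these elementary properties.
\begin{itemize}
\item[(a)] $z+\eps\xi=\eps(r-\xi)(e^\xi-1)$ has the sign of $\xi$ for $\xi<r$.
\item[(b)] $\phi'=(1-\eps\xi)e^\xi$ is positive for $\xi<c$, and $P-\phi'=\eps^2(\xi e^\xi-e^\xi+1)\ge0$.
\item[(c)] $\phi'=e^X(1-y)e^y$ with $y=\eps X/\eta$. So $k$ decreases with $\eps$ at fixed $X$, and $k\le(e^X-1)/X$.
\item[(d)] $\phi$ is convex for $\xi\le c-1$ and concave afterwards. For $\xi<0$ we have $0<k<1$, and $k$ increases with $\xi$ and, at fixed $\xi$, with $\eps$. If $c\ge2$, then $h(c)>0$, so $h\ge0$ on $(-\infty,c]$.
\end{itemize}
Away from the isolated zeros of $v$, define $j$ by $P=1+2v+jv^2$.

\begin{lemma}\label{ricker}
Let $-4\le\xi\le c$. Then:
\begin{itemize}
\item[\rm(i)] $j\ge1$ if $c\le3$;
\item[\rm(ii)] $j\ge\frac23$ if $c\ge3$ and $\xi<0$, or if $3\le c\le4$ and $\xi\le1.28$;
\item[\rm(iii)] $j\ge\frac12$ if $c\ge4$ and $0<X\le\frac34$;
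\item[\rm(iv)] $j\ge\frac75$ if $c\le2$ and $\xi\ge-2.76$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $x=r-\xi$, $s=\xi/2$, $q=s\coth s-1$ and $\tilde q=3+q-s^2/q$. Lambert's continued fraction gives $3\le s^2/q\le3+s^2/5$. Hence $0\le q-s^2/5\le\tilde q\le q$ for $|s|\le2$, which covers all four cases. From $k=\eps\big(\frac{x}{1-s+q}-1\big)$, $P=\eps^2((c-1)xe^\xi+1)$ and $e^\xi=\frac{1+s+q}{1-s+q}$ we obtain
\begin{equation}\label{jf}
j-1=\frac{P-k^2}{v^2}=\frac{xq\,[3-c+(c-1)\tilde q]}{((c-1)s-rq)^2}.
\end{equation}
This proves (i). For $c\ge3$ it gives
$$1-j\le\frac{(c-3)(r+2|s|)}{3(c-1)^2+2(c^2-1)|s|}\le\frac13\quad(s<0),$$
and, for the positive $s$ occurring in (ii) and (iii),
$$1-j\le\frac{(c-3)(r-2s)}{3(c-1-rs/3)^2}.$$
The last quotient is at most $\frac13$ when $4-\frac23s(c^2-3c+8)+\frac19r^2s^2\ge0$. For $s\le0.64$ this expression decreases in $c\in[3,4]$ and is positive at $c=4$. This proves (ii).

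In case (iii) put $d=c-1$. Then $rs/3\le\frac18(d+3+2/d)$, so
$$d-\tfrac{rs}3\ge\tfrac78d-\tfrac38-\tfrac1{4d}\ge\sqrt{\tfrac23}\,\big(d-\tfrac2d\big)\ge\sqrt{\tfrac23r(c-3)}.$$
The middle step is the arithmetic--geometric mean inequality. So the quotient is at most $\frac12$.

In case (iv) let first $s=-y<0$, with $y\le1.38$. We have $3-c+(c-1)\tilde q\ge1+\tilde q$, $x\ge\frac r3(3+2y)$ and $(c-1)y+rq\le\frac r3(y+3q)$. Thus
$$j-1\ge\frac{(3+2y)(1+\tilde q)}{3+6y+10q-\tilde q}.$$
This is at least $\frac25$, because $0.29y^2\le q\le y^2/3$ yields
$$9-2y-20q+(17+10y)\tilde q\ge9-2y-4.4y^2+0.9y^3>0 .$$
If $0<s\le1$, then $x\ge\max(1,2-2s)$, and $(c-1)s-rq$ lies between $-2q$ and $s-3q$. Here $4q^2\le\frac43xq$ and $(s-3q)^2\le s^2(1-0.9s)^2\le\frac12xs^2\le1.6xq$. So \eqref{jf} gives $j-1\ge1/1.6$.
\end{proof}

\section{Bounds on the attractor}\label{s4}
Let $\xi\not\equiv0$ be admissible, and put $M=\sup\xi$ and $m=-\inf\xi$. Let $B$, $Z$ and $\bar k\ge1$ be any upper bounds of $-z$, $z$ and $k$ along this solution.

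\begin{lemma}\label{step}
We have $M,m>0$ and $-z\le-\phi(-m)$. Each of the numbers $\Gamma=M/B$ and $\Gamma=m/Z$ satisfies $\eps\Gamma\le1$ and
\begin{equation}\label{st1}
\Gamma\le\int_0^{\sigma_0}e^{-\eps s}\max\big\{\eps\Gamma,\min(1,\Phi(V))\big\}\dd s,\qquad V=\frac{e^{\eps s}-1}\eps,
\end{equation}
where $\Phi(V)=-\phi(-BV)/B$ in the first case and $\Phi(V)=\bar kV$ in the second.
\end{lemma}
\begin{proof}
Suppose $M>0$. Passing to a limit of translates, we may assume $\xi(t_0)=M$. Then $z(t_0-\sigma)=-\eps M$, and (a) gives $\xi(t_0-\sigma)<0$. So $m>0$ and $\eps M\le\min(B,-\phi(-m))$. Where $\xi\ge0$ we have $-z\le\eps M$ by (a). This proves $-z\le-\phi(-m)$.

Take a zero $t_1\in(t_0-\sigma,t_0)$ of $\xi$. From $\xi'+\eps\xi\le B$ we get $\xi(t_1-s)\ge-BV$ for $s\ge0$. Hence
$$-z(t_1-s)\le\max\{\eps M,\min(B,-\phi(-BV))\}.$$
With $s_0=t_1+\sigma-t_0$, variation of constants gives
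$$Me^{-\eps s_0}=-\int_{s_0}^\sigma e^{-\eps s}z(t_1-s)\dd s .$$
Adding $\int_0^{s_0}\eps Me^{-\eps s}\dd s$ yields \eqref{st1}. The argument at the minimum is symmetric, and shows that $m>0$ implies $M>0$.
\end{proof}

We use \eqref{st1} as follows. Let $\bar L\ge L$. Let $U:[0,1]\to[0,\bar L]$ be continuous, with $\eps U<1$ and $V/(1+\eps V)\ge U(y)$ whenever $\Phi(V)\ge y$. Since $\int_0^se^{-\eps t}\dd t=V/(1+\eps V)$, integration over the levels $y$ in \eqref{st1} gives
\begin{equation}\label{st2}
\Gamma+\int_{\eps\Gamma}^1U(y)\dd y\le\bar L .
\end{equation}
The left side is strictly increasing in $\Gamma$. So any value at which it is at least $\bar L$ is an upper bound for $\Gamma$. If $\Phi(V)\le\bar kV$, we take $U=y/(\bar k+\eps y)$, for which
\begin{equation}\label{st3}
\int_{\eps\Gamma}^1U\dd y\ge\max\Big\{\frac{1-\eps^2\Gamma^2}{2(\bar k+\eps)},\ \frac{1-\eps^2\Gamma^2}{2\bar k}-\frac{\eps}{3\bar k^2}\Big\}.
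\end{equation}

\begin{proposition}\label{bounds}
Every admissible solution satisfies $\sup\xi<c$. If $c\le2$, then $\xi\ge-2.75$, and $k\ge0.47$ where $\xi<0$. If $c\ge2$, then $X_*\le X\le X^*$ and $k_*\le k\le k^*$, where
$$\begin{array}{c|cccc}
\eps& X_*&X^*&k_*&k^*\\ \hline
(0,1/4]&-1.385&0.746&0.53&1.49\\
{[1/4,1/3]}&-1.66&0.825&0.46&1.56\\
{[1/3,1/2]}&-1.95&0.9&0.365&1.63
\end{array}$$
\end{proposition}
\begin{proof}
The bounds on $k$ follow from those on $\xi$ and $X$ by (c) and (d).

\emph{Case $c\le\frac54$.} From $\eps\Gamma\le1$ we get $x\le F(1)=e^c$ and $x\ge F(e^c)=e^{2c+1-e^c}>1$. So $M<c$ and $m<1.25$.

\emph{Case $\frac54\le c\le2$.} Both functions $\Phi$ are at most $\bar kV$ if $\bar k\ge\max\phi'=e^{c-1}/c$. Take $\bar k=1.21$ on $[\frac54,\frac74]$ and $\bar k=1.36$ on $[\frac74,2]$. The tangents to $L$ at $c=\frac32$ and $c=2$ give, on these two intervals,
$$\bar L=1.309+0.297(c-\tfrac32),\qquad \bar L=1.404+0.12(c-2).$$
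The function $\frac54+\frac{c^2-25/16}{2c(\bar kc+1)}$ is concave in $c$. At the four endpoints it is at least $1.25$, $1.387$, $1.376$, $1.413$, so it exceeds $\bar L$. By \eqref{st2} and \eqref{st3}, both numbers $\Gamma$ are at most $\frac54$. With $Z=\phi(c)$ we obtain
$$m\le m_c:=\tfrac{5}{4c}(e^c-r)\in[1.24,2.75],\qquad M\le\tfrac5{4c}\Psi(c),$$
where $\Psi(c)=r-(r+m_c)e^{-m_c}$. It remains to show that $\Psi(c)<0.8c^2$. At $c=\frac54$ this is the previous case. Since $m_c'=\frac54+\eta m_c$,
\begin{align*}
\Psi'&=1+e^{-m_c}\big[c(1+\eps m_c)(\tfrac54+\eta m_c)-1\big]\\
&\le1+e^{-m_c}\big[\tfrac c4(\tfrac94+m_c)^2-1\big]\le0.711+0.882c<1.6c .
\end{align*}

\emph{Case $c\ge2$.} Take $\bar L=\frac\pi2-0.23\eps$. In the three rows set, respectively,
$$(b_0,\Gamma_1,\Gamma_2)=(0.75,\,0.994,\,1.25),\ \ (0.81,\,1.018,\,1.29),\ \ \big(1-\eps^2,\,\tfrac{0.9}{1-\eps^2},\,1.33\big).$$
Choose $B$ with $\eta B=b:=\max\{b_0,\eta\sup(-z)\}$. Since $-z<1+\eps$, we have $b<1$, and $b=b_0$ in the third row.

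By (c), $-\phi(-BV)/B\le(1-e^{-b_0V})/b_0$. The inequality $-t/\ln(1-t)\le1-t/2-t^2/12$ then allows the choice
$$U(y)=y+(b_0/2-\eps)y^2+b_0^2y^3/12 .$$
The integral of the last two terms over $[0,\eps\Gamma_1]$ is less than $0.003$. So $M\le\Gamma_1B$ provided that
$$\Gamma_1+\tfrac12+\tfrac{b_0}6+\tfrac{b_0^2}{48}-\tfrac\eps3-\tfrac12\eps^2\Gamma_1^2-0.003-\bar L\ge0 .$$
In the first two rows the left side decreases in $\eps$ and is positive at the right endpoint. In the third row its product with $b_0$ is at least $0.004-0.104\eps+0.32\eps^2+0.1\eps^3-0.38\eps^4$, which is increasing and positive on $[\frac13,\frac12]$. Thus $\eta M\le Y:=\Gamma_1b$.

By (c) we may take $\eta Z=e^Y-1$ and $\bar k=(e^Y-1)/Y$. Let $\bar k_0$ be the value of $\bar k$ at $b=b_0$. It is at most $1.486$, $1.554$, $1.622$ in the three rows. For $\bar k=\bar k_0$, inequalities \eqref{st2} and \eqref{st3} give $m/Z\le\Gamma_2$. To check this, use the second bound of \eqref{st3} in the first two rows, and the first bound with denominator $2\bar k_0+1$ in the third. These bounds are concave in $\eps$, so only the endpoints matter.

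For $\bar k\ge\bar k_0$, the number $\Gamma\bar k_0/\bar k$ satisfies \eqref{st1} with $\bar k_0$. Hence
$$\eta m\le\mathcal M(b):=\frac{\Gamma_2}{\bar k_0}\,\frac{(e^Y-1)^2}{Y},\qquad \eta\sup(-z)\le1-e^{-\mathcal M(b)},$$
and evaluation gives $\mathcal M(b_0)<|X_*|$. In the first two rows $1-e^{X_*}<b_0$, and on $[b_0,1]$
$$(1-e^{-\mathcal M})'=\Gamma_1\mathcal Me^{-\mathcal M}\Big(\frac2{1-e^{-Y}}-\frac1Y\Big)\le\frac{2.5\,\Gamma_1}{e}<1 .$$
So $\eta\sup(-z)<b$, which forces $b=b_0$. This proves the table. Finally, $M\le0.9/\eta<c$.
\end{proof}

\section{Period estimate}\label{s5}
By Proposition \ref{bounds}, an admissible solution stays in a compact interval on which $\phi'>0$. After modifying $\phi$ outside this interval, we can apply two results of Mallet-Paret and Sell \cite[Theorems 2.1 and 7.1]{MPS} on monotone feedback.
\begin{itemize}
\item[(P1)] The omega-limit set of a bounded solution is a nonconstant periodic orbit or contains an equilibrium.
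\item[(P2)] A nonconstant periodic solution has one maximum and one minimum per minimal period, and is strictly monotone between them.
\end{itemize}
In Sections \ref{s5}--\ref{s7}, $\xi$ is a nonconstant admissible periodic solution with minimal period $T$.

\begin{proposition}\label{period}
If $c\ge2$, then $\sigma>\frac32$ and $T\le8\pi/(3\omega)$.
\end{proposition}
\begin{proof}
For $\eps\le\frac12$ we have $c\ln\frac{1+\eps}{1+\eps^2}\le1-\frac32\eps+\frac13\eps^2+\frac12\eps^3<e^{-3\eps/2}$. So \eqref{ltt} excludes $\sigma\le\frac32$.

We may assume $T>2\sigma$. By Lemma \ref{step} and (P2), a period consists of one positive and one negative semicycle. One of them is longer than $\sigma$. Then so is the next, because $Y(t):=e^{\eps t}|\xi(t)|$ increases during its first $\sigma$ units of time.

Consider a semicycle $(0,2\sigma+d)$ with $d>0$. Let $T'$ be the length of the preceding one, and let $s=(2\sigma-T')^+<\sigma$. Put $\lambda=e^{\eps\sigma}$ if our semicycle is positive, and $\lambda=k_*e^{\eps\sigma}$ if it is negative. In all cases $\lambda\ge0.53$. On $[\sigma,2\sigma+d]$ we have
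$$Y'(t)=-y(t-\sigma),\qquad y:=e^{\eps\sigma}kY\ge\lambda Y .$$
Thus $Y$ decreases there, and $Y(2\sigma+t)\le(1-\lambda t)Y(2\sigma)$ for $0\le t\le d_1:=\min(d,\sigma)$. In particular $\lambda d_1\le1$.

If $d>\sigma$, then for $0\le t\le\min(d-\sigma,\sigma)$,
$$0\le Y(3\sigma+t)\le(1-\lambda t)Y(2\sigma+t)-\lambda(\sigma-t)Y(2\sigma).$$
So $\lambda t(1-\lambda t)\le1-\lambda\sigma<\frac29$. By continuity $\lambda t<\frac13$ for all these $t$. Hence, whether or not $d>\sigma$,
\begin{equation}\label{p1}
d-d_1\le\tfrac32(1/\lambda-\sigma)^+ .
\end{equation}

On the preceding semicycle, $|\xi|$ decreases after the first $\sigma$ units of time. So $e^{-\eps t}Y'(t)=|z(t-\sigma)|$ decreases on $[s,\sigma]$, and there
$$\frac{Y(t)}{Y(\sigma)}\ge l(t):=\frac{e^{\eps t}-e^{\eps s}}{e^{\eps\sigma}-e^{\eps s}}.$$
We have $l(t)\le\frac{t-s}{\sigma-s}$ and $\int_s^\sigma l\ge A(\sigma-s)$, where $A=\frac12-\frac{\eps\sigma}{12}$. Integrating the equation for $Y$ twice gives
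$$0\le Y(2\sigma+d_1)\le(1-\lambda d_1)Y(\sigma)-\int_0^\sigma y(t)\big[1-\lambda(d_1-t)^+\big]\dd t .$$
The bracket is nonnegative, so
$$d_1\le\frac1\lambda-A(\sigma-s)+\frac{\lambda((d_1-s)^+)^3}{6(\sigma-s)}\le\frac1\lambda-A\sigma+s+\frac{(d_1-s)^+}6 .$$
Together with \eqref{p1} this yields
$$d-s\le D(\lambda):=\tfrac65(1/\lambda-A\sigma)^++\tfrac32(1/\lambda-\sigma)^+ .$$
Whether none, one or both semicycles are longer than $2\sigma$, we conclude that
$$T\le4\sigma+\mathcal D,\qquad \mathcal D=D(e^{\eps\sigma})+D(k_*e^{\eps\sigma}).$$

This bound is convex in $\sigma$. At $\sigma=\frac32$ it is at most $6+0.3+2.06<8\pi/3$. At $\sigma=\sigma_0$ we have $A\sigma_0\ge A_0:=0.785+0.14\eps$, so
$$\mathcal D\le\tfrac65(E-A_0)^++\tfrac65(E/k_*-A_0)^++\tfrac32(E/k_*-\tfrac\pi2)^+ .$$
By Lemma \ref{EL}, the right side is convex in $\eps$ on each row of the table. At $\eps=0,\frac14,\frac13,\frac12$ we have $E\le1$, $0.6245$, $0.5089$, $0.2985$. The values at the endpoints of the three rows are therefore at most $(2.06,0.44)$, $(0.65,0.34)$ and $(0.68,0)$. Hence
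$$\mathcal D\le\tfrac{2\pi}3(1-2\eps)\le\tfrac4\omega\big(\tfrac\pi6-\arcsin\eps\big)=\tfrac{8\pi}{3\omega}-4\sigma_0 .$$
\end{proof}

\section{An integral inequality}\label{s6}
We write $\av{\cdot}$ for the mean over a period, and $g_+(t)=g(t+\sigma)$.

\begin{proposition}\label{key}
Let $\gamma\in\R$ and $g=\frac12(\xi+z+\gamma)$. For every continuous function $\ell$ of $\xi$,
\begin{equation}\label{k1}
\av{\xi'^2}\le\av{(1-\eps X)g^2+2\ell g_++\ell^2/P}.
\end{equation}
\end{proposition}
\begin{proof}
Equation \eqref{dde} reads $z=-(\xi'+\eps\xi)_+$. Since $\av{\chi(\xi)\xi'}=0$ for every continuous $\chi$, we have for $\chi\in C^1$
$$\av{z\,\chi(\xi)_+}=-\eps\av{\xi\chi(\xi)},\qquad \av{z'\chi(\xi)_+}=\av{\chi'(\xi)\xi'^2}.$$
Let $S=g_++\ell/P$. Since $0<\phi'\le P$ along the solution,
$$0\le\av{\phi'(\xi)(\xi'-S)^2+(P-\phi'(\xi))S^2}=\av{\phi'(\xi)\xi'^2-2z'S+PS^2}.$$
The two identities give $2\av{z'S}=\av{(1+\phi'(\xi))\xi'^2}$ and $\av{Pg_+^2}=\av{(1-\eps X)g^2}$. This proves \eqref{k1}.
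\end{proof}

We now split \eqref{k1} into a quadratic form and a remainder. Take $\ell=\eps z+\Lambda h-\gamma'$ with constants $\Lambda$ and $\gamma'$. Let $P_1=1+X_1k=1+2v+j_1v^2$ be any function of $\xi$ with $0<P_1\le P$. Since $k>0$, inequality \eqref{k1} remains true with $(X_1,P_1)$ in place of $(X,P)$. Put
$$\zeta=X_1z-2h=j_1vh,\qquad I=(\Lambda-\eps)h-\gamma'-\eps\zeta .$$
Then $\xi\zeta=j_1h^2$, $g^2=(\xi+\gamma)z+\frac14(h-\gamma)^2$ and $\ell=\eps P_1\xi+I$. Substitution gives
\begin{equation}\label{k2}
\mathcal Q+\av R\le0,
\end{equation}
where
\begin{align*}
\mathcal Q&=\av{\xi'^2-g^2+2\eps(\xi+\gamma)h-2\ell g_+-\eps^2\xi^2-2\eps\xi(\Lambda h-\gamma')},\\
R&=\eps(1+\eps)j_1h^2+\eps\gamma\zeta+\tfrac14\eps X_1(h-\gamma)^2-I^2/P_1 .
\end{align*}

Let $\xi_n$ be the Fourier coefficient of $\xi$ at the frequency $\nu=2\pi n/T$. The corresponding coefficient of $z$ is $N\xi_n$, where
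$$\varphi=\nu\sigma,\qquad N=-(\eps+i\nu)e^{i\varphi},\qquad \rho=|N|,\qquad \rho^2-1=\nu^2-\omega^2 .$$
Define
$$w=-\operatorname{Im}N=\eps\sin\varphi+\nu\cos\varphi,$$
$$G=2\eps+\operatorname{Re}\big[e^{i\varphi}(1+N)\big]=\cos\varphi+\eps+2w\sin\varphi .$$
Popov's identity $\av{z\xi'}=0$ reads
\begin{equation}\label{popov}
\sum_n\nu w|\xi_n|^2=0 .
\end{equation}
Since $\overline Ne^{i\varphi}=-\eps+i\nu$, a mode $n\ne0$ contributes to $\mathcal Q$ the product of $|\xi_n|^2$ and
\begin{equation}\label{symbol}
\big[(1+\eps)^2-\eps\Lambda\big](\operatorname{Re}N-1)+\tfrac34|N-1|^2+\Lambda G-(\eps+\Lambda)\nu w .
\end{equation}
This also holds for $n=0$ if $\gamma=\gamma'=0$. If instead $\gamma=\av h$, then $\av g=\av z=-\eps\av\xi$, and the mode $n=0$ contributes nothing, whatever $\gamma'$ is.

\begin{lemma}\label{small}
If $c\le2$, then $\av{(z+\eps\xi)h}<0$.
\end{lemma}
\begin{proof}
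Take $\Lambda=\gamma=\gamma'=0$ and $P_1=P$. By \eqref{popov} and \eqref{symbol}, $\mathcal Q=(1+\eps)^2\av{\xi h}+\frac34\av{h^2}$. Since $(1+jv)^2=jP+1-j$, Lemma \ref{ricker}(iv) gives
$$R-(\tfrac14+\eps)h^2=\frac{\eps h^2}4\Big[4(j-1)\Big(1+\frac\eps P\Big)+X-c\Big]\ge\frac{\eps h^2}4\Big[\frac{0.8}P+X-0.4\Big].$$
For $X\ge0$ the last bracket is positive because $P\le e^X$. For $X<0$ it is positive because
$$(0.4+|X|)P\le(0.4+|X|)(1-0.47|X|)<0.76 .$$
As $h\not\equiv0$, \eqref{k2} gives $(1+\eps)\av{(1+\eps)\xi h+h^2}<0$.
\end{proof}

\begin{lemma}\label{large}
If $c\ge2$, then, with $H=2+\frac72\eps+2\eps^2$,
$$\sum_{n\ge1}\big[H(\nu^2-\omega^2)+G\big]|\xi_n|^2\le0 .$$
\end{lemma}
\begin{proof}
Take $\Lambda=\frac14$ and $\gamma=\av h\ge0$. Put $\tilde h=h-\gamma$ and
$$C_0=\tfrac14(3-H)=\tfrac14-\tfrac78\eps-\tfrac12\eps^2 .$$
Since $2(\operatorname{Re}N-1)=\rho^2-1-|N-1|^2$, formulas \eqref{popov} and \eqref{symbol} give
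$$\mathcal Q=\tfrac14\sum_{n\ne0}\big[H(\nu^2-\omega^2)+G\big]|\xi_n|^2+C_0\langle\tilde h^2\rangle .$$
The summand is even in $n$. So it suffices to choose $\gamma'$ and $P_1$ such that $\mathcal R=R+C_0\tilde h^2$ has nonnegative mean.

\emph{Case $\eps\le\frac14$.} Take $\gamma'=(\frac14-\eps)\gamma$, so that $I=(\frac14-\eps)\tilde h-\eps\zeta$. The function $\mathcal R_1=\mathcal R+3\eps^2(\tilde h^2-h\tilde h)$ has the same mean as $\mathcal R$. We show that $\mathcal R_1\ge0$.

Where $\xi\ge0$, take $j_1=\frac12$, as Lemma \ref{ricker}(iii) allows. Then $P_1\ge1$, $X_1\ge0$ and $0\le\zeta\le h/2$. From $I^2\le2(\frac14-\eps)^2\tilde h^2+\frac12\eps^2h^2$ we get
$$\mathcal R_1\ge\tfrac18\tilde h^2-3\eps^2h\tilde h+\tfrac12\eps h^2\ge0 .$$

Where $\xi<0$, take $j_1=\min(j,1)\in[\frac23,1]$. Proposition \ref{bounds} gives $k\ge\frac12$ and $P\ge e^X\ge\frac14$. Hence $P_1=\min(P,k^2)\ge\frac14$, $X_1\ge-\frac32$, and $\zeta=-yh$ with $0\le y\le j_1/2$. Therefore
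$$\frac{\mathcal R_1}\eps\ge\tfrac34\tilde h^2-yh\tilde h+(j_1-y)h^2+\eps\big[j_1h^2+\tfrac52\tilde h^2-3h\tilde h-4(\tilde h-yh)^2\big].$$
For fixed $h,\tilde h,y,j_1$, the right side is affine in $\eps$. At $\eps=0$ it is nonnegative, since $y\le\frac12$ and $j_1-y\ge\frac13$. At $\eps=\frac14$ it equals
$$\tfrac38\tilde h^2-(\tfrac34-y)h\tilde h+(\tfrac54j_1-y-y^2)h^2 .$$
The last coefficient is at least $\frac7{18}$, and $4\cdot\frac38\cdot\frac7{18}>\frac9{16}$. So this form is nonnegative too.

\emph{Case $\frac14\le\eps\le\frac12$.} Take $\gamma'=0$. By Lemma \ref{ricker} we may take $j_1=\frac23$ on the second row of the table and $j_1=1$ on the third. Then $P_1>0$, and $X_1\ge-m_1$ with $m_1=1.93$ and $m_1=2.38$, respectively. Define
$$C_1=\eps(1+\eps)j_1-\max_{k_*\le k\le k^*}\frac{(\eps-\frac14+\eps j_1v)^2}{1+2v+j_1v^2},$$
$$C_2=\tfrac14\eps m_1-C_0,\qquad C_3=\eps j_1(1-k_*).$$
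Since $h\ge0$ and $\av{h^2}=\langle\tilde h^2\rangle+\gamma^2$,
$$\av{\mathcal R}\ge(C_1-C_2)\langle\tilde h^2\rangle+(C_1-C_3)\gamma^2 .$$
Both coefficients are concave in $\eps$ on each row, because $(1+j_1v)^2\ge j_1P_1$. The maximum in $C_1$ is attained at $k_*$ or $k^*$, because $(\eps-\frac14+\eps j_1v)/\sqrt{P_1}$ increases with $v$. The following endpoint values finish the proof:
$$\begin{array}{c|cccc}
(\eps,j_1)&(1/4,2/3)&(1/3,2/3)&(1/3,1)&(1/2,1)\\ \hline
C_1\ge&0.137&0.277&0.320&0.629\\
\max(C_2,C_3)\le&0.121&0.259&0.296&0.610
\end{array}$$
\end{proof}

\section{Nonexistence of periodic orbits}\label{s7}
We now add multiples of \eqref{popov} to the inequalities of Lemmas \ref{small} and \ref{large}, so that all Fourier modes contribute with the same sign.

\begin{proposition}\label{no1}
If $1<c\le2$ and $\sigma\le\sigma_0$, there is no nonconstant admissible periodic solution.
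\end{proposition}
\begin{proof}
Let $Q=(1+\eps)/(\sigma_0+\eps)$. As $\sigma_0'\ge1$, we have $\sigma_0\ge1.91+\eps$. Hence $Q\le0.52$ and $Q\sigma_0\le2$. By \eqref{popov}, $\av{(z+\eps\xi)h}=\sum_n\Pi|\xi_n|^2$, where
\begin{align*}
\Pi&=\operatorname{Re}\big[(\overline N+\eps)(N-1)\big]+Q\nu w\\
&=(1+Q\cos\varphi)\nu^2-(\eta-Q\eps)\nu\sin\varphi-\eta\eps(1-\cos\varphi).
\end{align*}
We contradict Lemma \ref{small} by showing that $\Pi\ge0$. For fixed $\varphi>0$, the quotient $\Pi/\nu$ increases with $\nu>0$. So we may assume $\varphi=\nu\sigma_0$, and by continuity $\sin(\varphi/2)\ne0$. With $U=\nu^2-\omega^2$ and $V=\nu\cot(\varphi/2)-\eta$,
\begin{equation}\label{Pi}
\frac{\Pi}{\sin^2(\varphi/2)}=(1+Q)V^2+2QV+(1-Q)U .
\end{equation}
Put $U_l=(2\pi l/\sigma_0)^2-\omega^2$ for $l\ge1$. Then $U_1\ge3\pi^2/\sigma_0^2\ge3\omega^2$, and the bounds on $Q$ give
\begin{equation}\label{U1}
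(1-Q^2)U_1\ge\tfrac{16}3Q^2 .
\end{equation}
If $U\ge U_1$, then \eqref{Pi} is at least $(1-Q)U_1-Q^2/(1+Q)\ge0$.

Let $-\omega^2\le U<U_1$. As a function of $U$, $V$ vanishes at $0$ with derivative $-p$, where $p=\frac{\sigma_0-1}{2(1+\eps)}=\frac{1-Q}{2Q}$. The partial fraction expansion of the cotangent gives
$$V=-U\sum_{l\ge1}\frac{p_l}{1-U/U_l},\qquad p_l>0,\quad\sum_{l\ge1}p_l=p .$$
Hence $|V|\ge\frac34p|U|$ and $-(V+pU)\le|U||V|/U_1\le4V^2/(3pU_1)$. So \eqref{Pi}, which equals $(1+Q)V^2+2Q(V+pU)$, is nonnegative by \eqref{U1}.
\end{proof}

\begin{proposition}\label{no2}
If $c\ge2$ and $\sigma\le\sigma_0$, there is no nonconstant admissible periodic solution.
\end{proposition}
\begin{proof}
Write $2\pi/T=s\omega$. By Proposition \ref{period}, $s\ge\frac34$ and $\sigma>\frac32$. For $Q\in\R$ put
$$W=H(\nu^2-\omega^2)+G+Q\nu w .$$
By Lemma \ref{large} and \eqref{popov}, $\sum_{n\ge1}W|\xi_n|^2\le0$. We will choose $Q$ so that $W\ge0$ for $n=1$ and $W>0$ for $n\ge2$. Then $\xi$ and $z=\phi(\xi)$ are trigonometric polynomials of degree one, both even about a maximum of $\xi$. This makes $\phi$ affine on an interval, which is false.

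We have $G\ge2\eps-1-\rho$ and $|w|\le\rho$. So $W>0$ if $\nu>\omega$ and
\begin{equation}\label{high}
\frac1{\rho+1}+\frac{2\eta}{\nu^2-\omega^2}+\frac{|Q|\nu\rho}{\nu^2-\omega^2}<H .
\end{equation}
The left side decreases with $\nu$.

\emph{Case $\frac34\le s<1$.} Take $Q=\frac52\eps$. At $\nu=\frac32\omega$, the left side of \eqref{high} is at most
$$(0.4+0.05\eps)+1.6(1-\eps+\eps^2)+4.83\eps<H .$$
This settles $n\ge2$.

For $n=1$ we have $\nu\ge0.649$ and $\varphi\in[\frac32\nu,\sigma_0\nu]\subset[0.97,\frac{2\pi}3]$. On this interval
$$\partial_\varphi W=(4\eps\cos\varphi-1)\sin\varphi+2\nu\cos2\varphi+Q\nu(\eps\cos\varphi-\nu\sin\varphi)<0,$$
since the three terms are at most $0.14$, $-0.46$ and $0$. So we may assume $\varphi=\sigma_0\nu=s\theta$. Put $d=\theta-\varphi$. Then $\varphi\ge\frac{3\pi}8$, $0<d\le\frac\pi8+\frac\pi{12}\eps$ and $\omega-\nu=d/\sigma_0$. Consequently
$$\sin\varphi\ge\max(0.923\,\omega,\,0.866),\qquad \cos\varphi+\eps=\int_\varphi^\theta\sin t\dd t\ge0.974\,\omega d .$$
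Moreover $\sin d\ge(0.974-0.04\eps)d$, so
$$w=s\sin d+\frac{\eps d\sin\varphi}\theta\ge(0.974s+0.37\eps)d .$$
Lemma \ref{EL} gives $H/\sigma_0\le1.274+1.42\eps$. Hence
$$\frac W{\omega d}\ge0.974+(1.846+2.5\eps s)(0.974s+0.37\eps)-(1.274+1.42\eps)(1+s).$$
The right side increases with $s$. At $s=\frac34$ it is at least $0.093-0.433\eps+0.69\eps^2>0$.

\emph{Case $s\ge1$.} Take $Q=-\frac23$. At $\nu=2\omega$, the left side of \eqref{high} is at most $0.36+0.67+0.93<H$. So only $n=1$ with $1\le s<2$ remains. Write $N=\rho e^{i\psi}$ with $\psi=\varphi+\arctan(\nu/\eps)-\pi$. Then $w=-\rho\sin\psi$ and
$$-\pi<\psi\le(\sigma_0+\eps)(\nu-\omega)<\pi .$$

If $\psi<0$, then $w>0$ and $\frac32\nu\le\varphi<\theta$. Thus $\cos\varphi+\eps>0$, $\sin\varphi\ge0.86$ and $\nu\le1.4$. It follows that $W\ge(2\sin\varphi-\frac23\nu)w>0$.

If $\psi\ge0$, we use the identity
$$G=\eps\Big(2-\frac{\cos\psi}\rho-\cos2\psi\Big)-\nu\sin\psi\Big(\frac1\rho+2\cos\psi\Big),$$
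whose first term is nonnegative. By Lemma \ref{EL}, $H\ge1.27(\sigma_0+\eps)$, so $H(\nu-\omega)\ge1.27\sin\psi$. Therefore
$$W\ge\omega\sin\psi\,\big[1.27(1+s)-s(2+1/\rho-\tfrac23\rho)\big].$$
Now $s/\rho\le1/\omega<1.16$ and $\rho\ge\eps^2+\omega^2s\ge\frac14+\frac34s$. So the bracket is at least $\frac12s^2-0.57s+0.11$, which is positive for $s\ge1$.
\end{proof}

\section{Global stability result}\label{s8}

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} be satisfied, and let $\alpha_0$ be given by \eqref{range2}.
\begin{itemize}
\item[\rm(i)] If $1<\alpha\le\alpha_0$, then $\bar u$ is globally asymptotically stable for \eqref{model} in $L^1_+\setminus\{0\}$. Likewise, $\ln\alpha$ is globally asymptotically stable for \eqref{nich} in $C([-\tau,0],\R_+)\setminus\{0\}$.
\item[\rm(ii)] If $\alpha>\alpha_0$, both equilibria are unstable.
\end{itemize}
In particular, Smith's conjecture holds for all $\delta>0$ and $\tau>0$.
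\end{theorem}
\begin{proof}
Here $a^\star=\infty$, so $\widehat M_0=L^1_+\setminus\{0\}$. Given an initial function $x$ for \eqref{nich}, set
$$u_0(a)=e^{-\mu a}F(x(-a))\quad(a\le\tau),\qquad u_0(a)=e^{-\mu a}x(0)\quad(a>\tau).$$
Then $\int_0^\infty\beta(a)u(t,a)\dd a$ is the solution of \eqref{nich} for $t\ge0$. The map $x\mapsto u_0$ is continuous, sends $r$ to $\bar u$, and sends nonzero data to nonzero data. So it suffices to prove (i) for \eqref{model} and (ii) for \eqref{nich}.

We recall the classical facts on the characteristic equation $\lambda+\eps+e^{-\lambda\sigma}=0$ of \eqref{dde}. For $\sigma<\sigma_0$ all its roots have negative real part. For $\sigma=\sigma_0$ the only exceptions are the simple roots $\pm i\omega$. For $\sigma>\sigma_0$ some root has positive real part, which proves (ii).

For $\alpha\le e^2$, assertion (i) follows from Theorem \ref{general}. Let $e^2<\alpha\le\alpha_0$. The zero solution of \eqref{dde} is locally asymptotically stable. For $\sigma<\sigma_0$ this follows by linearization. For $\sigma=\sigma_0$ it follows by center manifold reduction, since Bal\'azs and R\"ost \cite{BR} proved that the first Lyapunov coefficient is negative at every Hopf point of \eqref{nich}.

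A solution of \eqref{renewal} gives an admissible solution $\xi$. The closure $\mathcal K$ of its orbit in $C([-\sigma,0])$ is compact and invariant, and it consists of segments of admissible solutions. By (a), the only possible equilibrium in $\mathcal K$ is $0$. By Propositions \ref{no1} and \ref{no2} and by (P1), the omega-limit set of every point of $\mathcal K$ contains $0$. So $\mathcal K$ lies in the basin of attraction of $0$.

An asymptotically stable equilibrium attracts compact subsets of its basin uniformly. Since $\mathcal K$ is invariant, $\mathcal K=\{0\}$. Thus $x\equiv r$ is the only solution of \eqref{renewal}, and Proposition \ref{attr} gives $\mathcal A_0=\{\bar u\}$.
\end{proof}

\end{document}
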